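\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}[1]{\left\|{#1}\right\|}
\newcommand{\ndot}{\left\|\cdot\right\|}
\newcommand{\set}[2]{\left\{{#1}\;:\;{#2}\right\}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Separable determination of smoothness and polyhedrality]{Separable determination of smoothness and polyhedrality in WCG spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a weakly compactly generated Banach space that has no equivalent $C^2$ smooth norm and no equivalent polyhedral norm, although each of its separable subspaces embeds in $C(K)$ for some countable compact $K$, and so has both $C^\infty$ smooth and polyhedral norms. The space has density $\aleph_1$ and an unconditional basis. Bump functions behave in the opposite way. Using Borel determinacy, we prove that a weakly compactly generated space has a $C^\infty$ smooth bump depending locally on finitely many coordinates if and only if each of its separable subspaces has one.
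\end{abstract}
\maketitle

\section{Introduction}

Let P be a property of real Banach spaces that passes to closed subspaces. We call P \emph{separably determined} in a class of spaces if a member of the class has P whenever all of its separable closed subspaces do. This paper concerns the existence of smooth norms, polyhedral norms and smooth bump functions, in the class of \emph{weakly compactly generated} (WCG) spaces, that is, spaces in which some weakly compact set has dense linear span. When we say that a space admits a norm, we always mean an equivalent one.

\begin{defn}
A norm is \emph{$C^k$ smooth}, where $k\in\N\cup\{\infty\}$, if it is $k$ times continuously Fr\'echet differentiable away from the origin. It is \emph{polyhedral} if every finite-dimensional subspace meets its unit ball in a polytope. A \emph{bump} is a non-zero real function with bounded support.
\end{defn}

\begin{defn}
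A function $b$ on an open subset of a Banach space $X$ \emph{depends locally on finitely many coordinates} (is LFC) if each point of its domain has a neighbourhood $U$, for which there are $f_1,\dots,f_n\in X^*$ such that $b(y)=b(z)$ whenever $y,z\in U$ and $f_i(y)=f_i(z)$ for all $i$. A norm is LFC if it is so on $X\setminus\{0\}$.
\end{defn}

In separable spaces these notions are closely tied together.

\begin{thm}[{\cite{f:90,h:95}}]\label{sep}
A separable Banach space admits a polyhedral norm if and only if it admits an LFC norm, if and only if it admits a $C^\infty$ smooth LFC norm.
\end{thm}

Moreover, on a separable space, a single polyhedral or $C^k$ smooth norm is enough to approximate every equivalent norm by norms of the same kind \cite{dfh:98,ht:14}. Bible and Smith proved that such approximation is possible on $c_0(\Gamma)$ \cite[Theorem 1.7]{bs:16}. In the same paper they took up the problem of characterising the WCG spaces that admit polyhedral norms, and found a necessary condition \cite[Theorem 1.10]{bs:16}. The search for a non-separable version of Theorem \ref{sep} is discussed further in \cite{s:18}.

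The first thing to decide about such a characterisation is whether it can be reduced to the separable case. For general Banach spaces it cannot. There are scattered compact spaces $K$, built from trees, such that $C(K)$ admits neither a G\^ateaux smooth norm \cite{hay:99} nor a polyhedral norm \cite[Theorem 10]{fpst:08}, although its separable subspaces admit both. Examples of this kind disappear in the WCG class. If every separable subspace of a WCG space admits a $C^1$ smooth norm, then the space is Asplund, and the next theorem applies. Recall that a Markushevich basis (M-basis) is \emph{shrinking} if its coordinate functionals span a norm-dense subspace of the dual.

\begin{thm}[{see \cite[Chapters VI and VII]{dgz:93} and \cite[Theorem 8.3.3]{fa:97}}]\label{wcg}
A WCG Asplund space has a shrinking M-basis, and admits a norm that is $C^1$ smooth and locally uniformly rotund.
\end{thm}

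Thus first order smoothness is separably determined in WCG spaces. Likewise, if $C(K)$ is WCG and Asplund then $K$ is $\sigma$-discrete, so $C(K)$ admits $C^\infty$ smooth and polyhedral norms \cite{hh:07,fpst:08}. Our first main result shows that, in general, the reduction fails for polyhedrality and for every order of smoothness above the first.

\begin{thm}\label{main-norms}
There is a WCG space $X$ of density $\aleph_1$, having a $1$-unconditional basis, with the following properties.
\begin{enumerate}
\item Every separable subspace of $X$ embeds isomorphically in $C(K)$ for some countable compact $K$, and admits $C^\infty$ smooth norms and polyhedral norms.
\item The space $X$ admits no polyhedral norm and no LFC norm.
\item For every equivalent norm $N$ on $X$ there exists $x\neq 0$ such that
\[
\limsup_{h\to 0}\frac{N(x+h)+N(x-h)-2N(x)}{\n{h}^{1+\alpha}}=\infty\qquad\text{for all }\alpha>0.
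\]
In particular, $X$ admits no $C^2$ smooth norm.
\end{enumerate}
\end{thm}

Consequently, no condition on the isomorphism types of separable subspaces can characterise the WCG spaces that admit polyhedral norms, or $C^k$ smooth norms for a given $k\geq2$. No additional set-theoretic axioms are used. We deduce Theorem \ref{main-norms} in Section \ref{sect-norms} from Theorem \ref{dichotomy}, which attaches a WCG space to each compact hereditary family of finite sets, and decides exactly when that space has the norms in question. The same result shows that it is consistent that no cardinal can take the place of $\aleph_0$ in a reduction of this sort (Corollary \ref{non-reflect}).

The closest precedent known to us concerns uniformly G\^ateaux smooth norms, which exist on all separable spaces but not on all reflexive ones \cite{kt:82}. That phenomenon comes from Eberlein compacta that are not uniform Eberlein \cite{bst:76,af:85,ls:84}, and we use the same compacta. They are not an obstruction to polyhedrality in themselves: the ones used here are $\sigma$-discrete, so their spaces of continuous functions admit all the norms above. The new step is to repeat the lack of uniformity at infinitely many scales, so that it becomes visible at a single point of the space.

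The proof of Theorem \ref{main-norms} depends on averaging, and therefore on the convexity of norms. Our second main result, proved in Section \ref{sect-bumps}, shows that this dependence is essential.

\begin{thm}\label{main-bumps}
A WCG space admits a $C^\infty$ smooth LFC bump if and only if each of its separable closed subspaces admits a continuous LFC bump.
\end{thm}

No uniformity or compatibility is required of the bumps on the subspaces. For spaces with a Schauder basis, the passage from continuous to $C^\infty$ smooth LFC bumps is due to H\'ajek and Johanis \cite{hj:08}. A WCG space having a $C^\infty$ smooth bump has $C^\infty$ smooth partitions of unity \cite{gtwz:83}, so Theorems \ref{sep} and \ref{main-bumps} yield the following approximation result.

\begin{cor}\label{cor-approx}
Let $X$ be WCG, and suppose that each separable subspace of $X$ admits a polyhedral norm. Then $X$ admits a $C^\infty$ smooth LFC bump, and every continuous real function on $X$ is a uniform limit of $C^\infty$ smooth functions.
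\end{cor}

This applies to the space of Theorem \ref{main-norms}. On that space every continuous function can be approximated by $C^\infty$ smooth functions, yet no equivalent norm can be approximated by $C^2$ smooth norms.

\section{Existence and non-existence of norms}\label{sect-norms}

We write $\N=\{1,2,\dots\}$. The construction starts from the following combinatorial data.

\begin{defn}
A family $\F$ of finite subsets of a non-empty set $\Gamma$ is \emph{adequate} if it contains the singletons, is closed under taking subsets, and no infinite set has all of its finite subsets in $\F$. We call $E\subseteq\Gamma$ \emph{small} if $E=\bigcup_{n=1}^\infty E_n$, where $\sup_{A\in\F}|A\cap E_n|<\infty$ for each $n$.
\end{defn}

Countable sets are small, and so are countable unions of small sets. It is known that $\Gamma$ is small precisely when $\F\subseteq\{0,1\}^\Gamma$ is a uniform Eberlein compact \cite{af:85,ls:84}, though we will not need this.

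Fix an adequate family $\F$ on $\Gamma$. Let $T$ be the set of finite sequences
\[
s=((i_1,\gamma_1),\dots,(i_n,\gamma_n))
\]
in $\{0,1\}\times\Gamma$, including the empty sequence. We write $|s|=n$, and call $\gamma_j=\gamma_j(s)$ the $j$th \emph{label} of $s$. Given $v\in T$, let $T_v$ be the set of sequences that extend or equal $v$. For $S\subseteq T$, $v\in T$, $i\in\{0,1\}$ and $n\in\N\cup\{\infty\}$, put
\[
L_n(S,v,i)=\set{\gamma\in\Gamma}{\text{there is }s\in S\cap T_{v\cat(i,\gamma)}\text{ with }|s|\leq n}.
\]

\begin{defn}
A set $S\subseteq T$ is \emph{admissible} if $L_\infty(S,v,i)\in\F$ for all $v$ and $i$. Given $k\in\N$, an admissible set $S$ is \emph{$k$-thin} if all of its elements have length at least $k$, and
\[
|L_n(S,v,i)|\leq n\qquad\text{whenever }|v|=k-1,\ i\in\{0,1\}\text{ and }n\in\N.
\]
We denote the family of admissible sets by $\A_0$, and the family of $k$-thin sets by $\A_k$.
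\end{defn}

A set belongs to $\A_k$ if and only if all of its finite subsets do, so $\A_k$ is closed in $\{0,1\}^T$. By induction on $n$, the elements of an admissible set have only finitely many initial segments of length $n$ between them. For finitely supported $x:T\to\R$, define
\begin{equation}\label{norm}
p_k(x)=\sup_{S\in\A_k}\sum_{s\in S}|x(s)|\qquad\text{and}\qquad\n{x}=\sup_{k\geq0}\,(k+1)p_k(x).
\end{equation}
This is a norm, because singletons are admissible and $p_k(x)=0$ for large $k$. Let $X_\F$ be the completion. The unit vectors $(e_s)_{s\in T}$ form a $1$-unconditional basis with $\n{e_s}=|s|+1$, and \eqref{norm} holds for all $x\in X_\F$. The \emph{support} of a functional $f$ is $\set{s\in T}{f(e_s)\neq0}$. Given $E\subseteq\Gamma$, let $T(E)$ be the set of sequences whose labels all lie in $E$, and let $X(E)$ be the closed span of $(e_s)_{s\in T(E)}$.

Recall that a \emph{boundary} of a norm is a subset of the dual unit ball on which every vector attains its norm. We need two known results. The first is a special case of \cite[Theorem 2.3]{bs:16}, which combines theorems from \cite{b:14,fpst:14}.

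\begin{thm}\label{finite-support}
If a Banach space has an unconditional basis, and its norm has a boundary consisting of finitely supported functionals, then it admits a $C^\infty$ smooth norm and a polyhedral norm.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{f:00}}]\label{fonf}
Let $Y$ be a Banach space with a polyhedral norm. For each $y\in S_Y$ there is $g\in S_{Y^*}$ such that $g(y)=1$, and $B_Y\cap g^{-1}(1)$ has non-empty interior relative to $g^{-1}(1)$.
\end{thm}

First we deal with small sets of labels.

\begin{lem}\label{small}
If $E\subseteq\Gamma$ is small, then $X(E)$ admits a norm having a $w^*$-compact boundary $K$ that consists of finitely supported functionals. If $E$ is countable, then so is $K$, and $X(E)$ embeds isomorphically in $C(K)$.
\end{lem}

\begin{proof}
Write $E$ as an increasing union of sets $E_n$, and take positive integers $b_1<b_2<\dots$ such that $|A\cap E_n|\leq b_n$ for all $A\in\F$. For $\gamma\in E$, let $d(\gamma)=\min\set{b_n}{\gamma\in E_n}$. Then
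\begin{equation}\label{d}
|\set{\gamma\in A\cap E}{d(\gamma)\leq n}|\leq n\qquad(A\in\F,\ n\in\N).
\end{equation}
Given $j\in\N$, split $T(E)$ into the sets
\[
Q_j=\set{s\in T(E)}{|s|\geq j\text{ and }d(\gamma_j(s))\leq|s|}\qquad\text{and}\qquad P_j=T(E)\setminus Q_j.
\]
Let $S$ be admissible. If $|v|=j-1$ and $\gamma\in L_n(S\cap Q_j,v,i)$, then $d(\gamma)\leq n$ and $\gamma\in L_\infty(S,v,i)\in\F$. By \eqref{d}, it follows that $S\cap Q_j$ is $j$-thin. On the other hand, the elements of $S$ have only finitely many $j$th labels. Hence the lengths of the elements of $S\cap P_j$ are bounded, and $S\cap P_j$ is finite.

The first of these facts shows that, for $x\in X(E)$ and $k\geq0$,
\[
p_k(x)\leq p_k(x\mathbf{1}_{P_{2k+1}})+p_{2k+1}(x)\leq p_k(x\mathbf{1}_{P_{2k+1}})+\frac{\n{x}}{2(k+1)}.
\]
Therefore $N(x)=\sup_{k\geq0}(k+1)p_k(x\mathbf{1}_{P_{2k+1}})$ satisfies $\frac12\n{x}\leq N(x)\leq\n{x}$. We have $N(x)=\sup_{f\in K}f(x)$, where $K=\bigcup_{k=0}^\infty K_k$ and
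\[
K_k=\bigg\{(k+1)\sum_{s\in S}\theta_se_s^*\;:\;S\in\A_k,\ S\subseteq P_{2k+1},\ \theta_s=\pm1\bigg\}.
\]
By the second fact, the elements of $K$ are finitely supported, and $K$ is countable if $E$ is. The set $K$ is bounded and contains $0$. Each $K_k$ is closed under pointwise convergence on the basis, and so is $w^*$-compact. Its elements vanish at $e_s$ when $|s|<k$, so every $w^*$-neighbourhood of $0$ contains all but finitely many $K_k$. Thus $K$ is $w^*$-compact. It is therefore a boundary of $N$, and evaluation on $K$ embeds $X(E)$ in $C(K)$.
\end{proof}

\begin{lem}\label{is-wcg}
The space $X_\F$ is WCG, and every $f\in X_\F^*$ has countable support.
\end{lem}

\begin{proof}
Each separable subspace lies in $X(E)$ for some countable $E$, and so has separable dual by Lemma \ref{small}. Hence $X_\F$ contains no copy of $\ell_1$. Put $u_s=e_s/\n{e_s}$. If $|f(u_s)|\geq\delta>0$ for infinitely many $s$, then by unconditionality these vectors would span a space containing $\ell_1$. Thus $(f(u_s))_{s\in T}\in c_0(T)$ for every $f\in X_\F^*$. It follows that $\supp f$ is countable, and that $\set{u_s}{s\in T}\cup\{0\}$ is weakly compact.
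\end{proof}

To show that good norms fail to exist, we test convex functions against vectors of a particular kind.

\begin{defn}
Let $v\in T$ and $k=|v|$. A finitely supported vector $y\geq0$ is a \emph{$v$-block} if $\supp y$ is an admissible subset of $T_v$,
\[
\sum_{s\in T}y(s)=2^{-k},\qquad\text{and}\qquad(j+1)p_j(y)\leq2^{-k}\quad\text{for all }j>k.
\]
Given a convex function $\varphi:X_\F\to\R$, $x\in X_\F$ and $\ep>0$, we say that the pair $(x,v)$ is \emph{$\ep$-steep} if
\[
\varphi(x+y)>\varphi(x)+\ep2^{-k}\qquad\text{for every $v$-block }y.
\]
\end{defn}

The vector $2^{-k}e_v$ is a $v$-block, and every $v$-block $y$ satisfies $\n{y}\geq p_0(y)=2^{-k}$. The next lemma is the heart of the construction. It says that steepness passes to the next scale, after a small change of base point.

\begin{lem}\label{descent}
Let $\varphi$ be convex, and let $(x,v)$ be $\ep$-steep, where $|v|=k$. Then there exist $i\in\{0,1\}$ and a finitely supported $z\geq0$, with $\supp z\subseteq T_v$ and $\n{z}\leq(k+1)2^{-k-1}$, such that $(x+z,v\cat(i,\gamma))$ is $\ep$-steep for all $\gamma$ outside a small set.
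\end{lem}

\begin{proof}
Given $w\in X_\F$ and $i\in\{0,1\}$, let $G(w,i)$ be the set of $\gamma\in\Gamma$ for which $(w,v\cat(i,\gamma))$ is not $\ep$-steep. We claim that if $G(w,i)$ is not small, then there is a finitely supported $z\geq0$ such that
\begin{enumerate}
\item[(a)] $\supp z$ is an admissible subset of $\bigcup_{\gamma\in\Gamma}T_{v\cat(i,\gamma)}$;
\item[(b)] $\sum_sz(s)=2^{-k-1}$;
\item[(c)] $(j+1)p_j(z)\leq2^{-k-1}$ for all $j>k$, and
\item[(d)] $\varphi(w+z)\leq\varphi(w)+\ep2^{-k-1}$.
\end{enumerate}
Note that (b) and (c) imply $\n{z}\leq(k+1)2^{-k-1}$.

For each $\gamma\in G(w,i)$, choose a $v\cat(i,\gamma)$-block $y_\gamma$ with $\varphi(w+y_\gamma)\leq\varphi(w)+\ep2^{-k-1}$. Let $G_n$ be the set of $\gamma\in G(w,i)$ such that all elements of $\supp y_\gamma$ have length at most $n$. The union of the $G_n$ is not small, so for some $n\in\N$ the set $G_n$ contains arbitrarily large members of $\F$. Take $A\in\F$ with $A\subseteq G_n$ and $|A|\geq(k+2)n$, and set
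\[
z=\frac1{|A|}\sum_{\gamma\in A}y_\gamma.
\]
We have $L_\infty(\supp z,v,i)=A$. If $u\in T_{v\cat(i,\gamma)}$ and $\gamma\in A$, then $L_\infty(\supp z,u,i')=L_\infty(\supp y_\gamma,u,i')$ for $i'=0,1$. All remaining sets $L_\infty(\supp z,u,i')$ have at most one element. This gives (a). Property (b) is clear, while (d), and (c) for $j>k+1$, follow by convexity. Finally, a $(k+1)$-thin set $S$ can meet $\supp y_\gamma$, $\gamma\in A$, only if $\gamma\in L_n(S,v,i)$, and there are at most $n$ such $\gamma$. Hence
\[
p_{k+1}(z)\leq\frac{n}{|A|}\,2^{-k-1}\leq\frac{2^{-k-1}}{k+2},
\]
which proves the claim.

Suppose that the lemma is false. Then $G(x,0)$ is not small, so the claim provides a vector $z_0$ for the pair $(x,0)$. Nor is $G(x+z_0,1)$ small, so it provides a vector $z_1$ for $(x+z_0,1)$. The support of $y=z_0+z_1$ is admissible, since admissibility treats the two values of $i$ at $v$ separately. By (b) and (c), $y$ is a $v$-block. However, (d) gives $\varphi(x+y)\leq\varphi(x)+\ep2^{-k}$, contrary to the steepness of $(x,v)$.
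\end{proof}

We come to the main result of the section. The last part of its proof, which produces a convergent sequence of strictly increasing norm, is in the spirit of Leung's argument for Orlicz spaces \cite{l:94}.

\begin{thm}\label{dichotomy}
Let $\F$ be an adequate family of finite subsets of $\Gamma$. If $\Gamma$ is small, then $X_\F$ admits a $C^\infty$ smooth norm and a polyhedral norm. If $\Gamma$ is not small, then $X_\F$ has properties {\rm(2)} and {\rm(3)} of Theorem \ref{main-norms}.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{small} and Theorem \ref{finite-support}. Assume that $\Gamma$ is not small, so that every small set has uncountable complement. Let $N$ be an equivalent norm on $X_\F$.

\medskip\noindent\emph{Smooth norms.}
Put $\varphi=N^2$, and take $\ep>0$ such that $\varphi(y)>\ep$ whenever $\n{y}\geq1$. Then $(0,\varnothing)$ is $\ep$-steep. Starting from $x_0=0$ and applying Lemma \ref{descent} repeatedly, we obtain vectors $x_k$ with $\n{x_{k+1}-x_k}\leq(k+1)2^{-k-1}$, and for each $k\geq1$ an uncountable set $V_k$ of sequences of length $k$, such that $(x_k,v)$ is $\ep$-steep for all $v\in V_k$. In particular,
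\begin{equation}\label{jump}
\varphi(x_k+2^{-k}e_v)>\varphi(x_k)+\ep2^{-k}\qquad(v\in V_k).
\end{equation}
The $x_k$ converge to some $x$, and $\n{x-x_k}\leq(k+2)2^{-k}$.

Let $f\in X_\F^*$ be a subgradient of $\varphi$ at $x$. By Lemma \ref{is-wcg}, there is $v_k\in V_k$ with $f(e_{v_k})=0$. Put $h_k=x_k+2^{-k}e_{v_k}-x$, so that $\n{h_k}\leq(2k+3)2^{-k}$. By \eqref{jump},
\[
\varphi(x+h_k)>\varphi(x)+f(x_k-x)+\ep2^{-k}=\varphi(x)+f(h_k)+\ep2^{-k}.
\]
Adding the inequality $\varphi(x-h_k)\geq\varphi(x)-f(h_k)$, we get
\begin{align*}
\ep2^{-k}&<\varphi(x+h_k)+\varphi(x-h_k)-2\varphi(x)\\
&\leq2N(x)\big(N(x+h_k)+N(x-h_k)-2N(x)\big)+2N(h_k)^2.
\end{align*}
Since $\n{h_k}^{1+\alpha}=o(2^{-k})$ for every $\alpha>0$, it follows that $x\neq0$ and that property (3) holds at $x$.

\medskip\noindent\emph{LFC norms.}
Suppose that, near the point $x$ just found, $N$ depends only on the functionals $f_1,\dots,f_n$. Take $k$ large, and take $v\in V_k$ outside the supports of these functionals. Then $\varphi(x_k+2^{-k}e_v)=\varphi(x_k)$, which contradicts \eqref{jump}. Thus $N$ is not LFC.

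\medskip\noindent\emph{Polyhedral norms.}
Suppose that $N$ is polyhedral. Let $D$ be the set of finitely supported vectors with rational coordinates. For each $q\in D$, fix $f_q\in X_\F^*$ such that $f_q\leq N$ and $f_q(q)=N(q)$. We begin by showing that
\begin{equation}\label{attain}
\text{for each $w\neq0$ there is $q\in D$ with $\supp q\subseteq\supp w$ and $f_q(w)=N(w)$.}
\end{equation}
Let $Y$ be the closed span of $(e_s)_{s\in\supp w}$. By Theorem \ref{fonf} and homogeneity, there is $g\in Y^*$ such that $g(w)=N(w)$ and $g=N$ on a non-empty open subset of $Y$. This open set contains some $q\in D$. The linear functional $g-f_q$ on $Y$ has a local minimum at $q$, so it vanishes. This proves \eqref{attain}.

This time, define
\[
\varphi(w)=\max\set{N(\theta w)}{\theta\in\{-1,1\}^T},
\]
where $\theta w$ is the pointwise product. The maximum exists because $\theta\mapsto\theta w$ is continuous. The function $\varphi$ is an equivalent $1$-unconditional norm, so $\varphi(w)\leq\varphi(w')$ whenever $0\leq w\leq w'$. Choose $\ep_0>\ep_1>\dots>0$ such that $\varphi(y)>\ep_0$ whenever $\n{y}\geq1$. We construct finitely supported vectors $0=x_0\leq x_1\leq\dots$, and sequences $v_k\in T$ of length $k$, with $v_{k+1}\in T_{v_k}$, such that
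\begin{enumerate}
\item[(i)] $(x_k,v_k)$ is $\ep_k$-steep;
\item[(ii)] $\supp(x_{k+1}-x_k)\subseteq T_{v_k}$ and $\n{x_{k+1}-x_k}\leq(k+1)2^{1-k}$;
\item[(iii)] $\varphi(x_{k+1})>\varphi(x_k)$, and
\item[(iv)] $T_{v_{k+1}}\cap\supp f_q=\varnothing$ whenever $q\in D$ and $\supp q\subseteq\supp x_{k+1}$.
\end{enumerate}
Condition (i) holds for $k=0$. Suppose that it holds for some $k$. As $2^{-k}e_{v_k}$ is a $v_k$-block, by continuity there is $t\in(0,2^{-k})$ such that $x'=x_k+te_{v_k}$ satisfies
\[
\varphi(x')=\varphi(x_k)+(\ep_k-\ep_{k+1})2^{-k}.
\]
For every $v_k$-block $y$, we have
\[
\varphi(x'+y)\geq\varphi(x_k+y)>\varphi(x_k)+\ep_k2^{-k}=\varphi(x')+\ep_{k+1}2^{-k}.
\]
So $(x',v_k)$ is $\ep_{k+1}$-steep. Let $i$ and $z$ be given by Lemma \ref{descent} for this pair, and put $x_{k+1}=x'+z$. Then (ii) and (iii) hold. There are uncountably many $\gamma$ for which $(x_{k+1},v_k\cat(i,\gamma))$ is $\ep_{k+1}$-steep. Condition (iv) involves only countably many functionals, each of countable support, so it is satisfied by $v_{k+1}=v_k\cat(i,\gamma)$ for one such $\gamma$. This completes the construction.

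Let $x=\lim x_k$. By (iii), $\varphi(x)>\varphi(x_k)$ for all $k$. Take $\theta$ with $\varphi(x)=N(\theta x)$, and apply \eqref{attain} to $\theta x$ to obtain $q$. The support of $q$ is finite, so it lies in $\supp x_k$ for some $k\geq1$. By (ii), $x-x_k$ is supported in $T_{v_k}$, and by (iv) this set misses $\supp f_q$. Hence
\[
\varphi(x)=f_q(\theta x)=f_q(\theta x_k)\leq\varphi(x_k)<\varphi(x).
\]
This contradiction shows that $N$ is not polyhedral.
\end{proof}

It remains to supply a suitable family. Ours is a ladder system version of the one in \cite{bst:76}; for a related use of non-reflecting stationary sets, see \cite{mp:17}. Let $\kappa$ be an uncountable regular cardinal, and let $\Gamma\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$. For each $\gamma\in\Gamma$, fix a strictly increasing sequence $\eta_\gamma=(\eta_\gamma(n))_{n\geq0}$ with supremum $\gamma$. Given $\gamma\neq\delta$, let $\Delta(\gamma,\delta)$ be the least $n$ such that $\eta_\gamma(n)\neq\eta_\delta(n)$. We put $A\in\F$ if either $|A|\leq1$, or there is $n\in\N$ such that $|A|\leq n$ and $\Delta(\gamma,\delta)=n$ for all distinct $\gamma,\delta\in A$. Any two elements of $A$ determine $n$, so $\F$ is adequate. Recall that $\Gamma$ is \emph{non-reflecting} if $\Gamma\cap\beta$ is non-stationary in $\beta$ for every $\beta<\kappa$ of uncountable cofinality.

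\begin{lem}\label{ladders}
With respect to this family, $\Gamma$ is not small. If $\Gamma$ is non-reflecting, then every subset of $\Gamma$ of cardinality less than $\kappa$ is small.
\end{lem}

\begin{proof}
If $\Gamma$ is small, then there exist a stationary set $E\subseteq\Gamma$ and $m\geq2$ such that $|A\cap E|<m$ for all $A\in\F$. After $m$ applications of the Pressing Down Lemma, we may assume that the $\eta_\gamma$, $\gamma\in E$, share their first $m$ terms. Let $n\geq m$. Among those $\gamma\in E$ for which $\eta_\gamma(0),\dots,\eta_\gamma(n-1)$ take prescribed values, there are fewer than $m$ different values of $\eta_\gamma(n)$, for otherwise $E$ would contain a member of $\F$ of size $m$. By induction, $\set{\eta_\gamma(n)}{\gamma\in E}$ is finite for every $n$. Hence $E$ is bounded in $\kappa$, which is false.

Now let $\Gamma$ be non-reflecting. We recall the standard proof that, whenever $\alpha<\beta<\kappa$, the sequences $\eta_\gamma$, $\gamma\in\Gamma\cap(\alpha,\beta]$, have pairwise disjoint tails contained in $(\alpha,\beta)$. We use induction on $\beta$, the successor step being trivial. If $\beta$ is a limit, take a continuous increasing sequence $(\beta_\xi)_{\xi<\operatorname{cf}\beta}$ with $\beta_0=\alpha$ and supremum $\beta$, such that $\beta_\xi\notin\Gamma$ for all limit $\xi>0$. If $\beta\in\Gamma$, let $\beta_1,\beta_2,\dots$ be a tail of $\eta_\beta$, and assign this tail to $\beta$. Each $\gamma\in\Gamma\cap(\alpha,\beta)$ lies in some $(\beta_\xi,\beta_{\xi+1}]$, and the inductive hypothesis assigns to these $\gamma$ pairwise disjoint tails in $(\beta_\xi,\beta_{\xi+1})$, as required.

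If $E\subseteq\Gamma$ and $|E|<\kappa$, then $E$ is bounded, so we can choose pairwise disjoint tails $(\eta_\gamma(n))_{n\geq n_\gamma}$, $\gamma\in E$, with $n_\gamma\geq1$. Let $E_n=\set{\gamma\in E}{n_\gamma=n}$. Distinct $\gamma,\delta\in E_n$ satisfy $\Delta(\gamma,\delta)\leq n$, so $|A\cap E_n|\leq n$ for all $A\in\F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-norms}]
Let $\Gamma$ be the set of infinite countable limit ordinals, let $\F$ be as above, and put $X=X_\F$. This space has density $|T|=\aleph_1$, and it is WCG by Lemma \ref{is-wcg}. Each separable subspace lies in $X(E)$ for some countable $E$, so (1) follows from Lemma \ref{small} and Theorem \ref{finite-support}. Properties (2) and (3) follow from Lemma \ref{ladders} and Theorem \ref{dichotomy}.
\end{proof}

In general, a subspace of density less than $\kappa$ lies in some $X(E)$ with $|E|<\kappa$. The same proof therefore gives the following.

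\begin{cor}\label{non-reflect}
Suppose that the uncountable regular cardinal $\kappa$ contains a non-reflecting stationary set of ordinals of cofinality $\omega$. Then there is a WCG space of density $\kappa$ that admits no $C^2$ smooth norm and no polyhedral norm, while every subspace of smaller density admits both $C^\infty$ smooth and polyhedral norms.
\end{cor}

In the constructible universe, every uncountable successor cardinal satisfies this hypothesis \cite{j:72}. We also note a consequence for tilings. By \cite{ddrs:26}, a Banach space has a locally finite tiling by bounded convex bodies if and only if it admits a polyhedral LFC norm, and by \cite{f:90,h:95} every separable space with a polyhedral norm admits such a norm. So the space of Theorem \ref{main-norms} has no tiling of this kind, although each of its separable closed subspaces has one.

\section{Smooth bumps on WCG spaces}\label{sect-bumps}

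One implication of Theorem \ref{main-bumps} is immediate: translate the bump so that it does not vanish at $0$, and restrict it. For the other, let $X$ be a WCG space whose separable closed subspaces all admit continuous LFC bumps. We describe a game in which a winning strategy for the first player yields a smooth bump on $X$, while a winning strategy for the second would be confined to a separable subspace, where it can be defeated.

A space having a continuous LFC bump is Asplund \cite{fz:97}. Hence the separable subspaces of $X$ have separable duals, and $X$ is Asplund. By Theorem \ref{wcg}, we may assume that $\ndot$ is locally uniformly rotund, and fix a shrinking M-basis $(e_\lambda,e_\lambda^*)_{\lambda\in\Lambda}$ with $\n{e_\lambda^*}=1$. Then $(e_\lambda^*(x))\in c_0(\Lambda)$ for all $x\in X$. Put $\n{x}_\infty=\sup_\lambda|e_\lambda^*(x)|$. As the basis is shrinking, each $f\in X^*$ is uniformly $\ndot_\infty$-continuous on bounded sets.

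We use a partition of unity of the type introduced by Toru\'nczyk \cite{t:73}. Let $\chi:\R\to[0,1]$ be $C^\infty$ smooth, with support in $[-\frac34,\frac34]$ and $\sum_{j\in\mathbb Z}\chi(t-j)=1$ for all $t$. Then $\chi=1$ on $[-\frac14,\frac14]$. Let $Z$ be the set of finitely supported functions $\Lambda\to\mathbb Z$. For $n\in\N$ and $u\in Z$, define
\begin{align*}
B(n,u)&=\set{x\in X}{|2^{n+1}e_\lambda^*(x)-u(\lambda)|\leq\tfrac34\text{ for all }\lambda\in\Lambda},\\
h_{n,u}(x)&=\prod_{\lambda\in\Lambda}\chi(2^{n+1}e_\lambda^*(x)-u(\lambda)).
\end{align*}
Fix $n$. Each point has a bounded neighbourhood on which $|2^{n+1}e_\lambda^*|<\frac14$ for all $\lambda$ outside some finite set. It follows that the closed sets $B(n,u)$, $u\in Z$, form a locally finite family, that each $h_{n,u}$ is $C^\infty$ smooth and LFC, and that $\sum_uh_{n,u}=1$. The function $h_{n,u}$ vanishes off $B(n,u)$, and this set has $\ndot_\infty$-diameter at most $2^{-n}$.

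Given a sequence $(u_n)$ in $Z$, we write
\[
C_n=\bigcap_{i=1}^nB(i,u_i),\qquad m_n=\inf\set{\n{z}}{z\in C_n}\qquad\text{and}\qquad m=\sup_nm_n,
\]
where $\inf\varnothing=\infty$. The sequence $(m_n)$ is non-decreasing.

\begin{lem}\label{cells}
If $x\in\bigcap_nC_n$, then $\n{x}=m$, and the norm diameters of the sets $C_n\cap(m+\frac1n)B_X$ tend to $0$. Conversely, suppose that $m<\infty$ and
\begin{equation}\label{cauchy}
\text{for all $j\in\N$ there exist $n\in\N$ and a rational $t>m$ with $\diam(C_n\cap tB_X)\leq1/j$.}
\end{equation}
Then $\bigcap_nC_n$ is non-empty.
\end{lem}

\begin{proof}
Let $x\in\bigcap_nC_n$. Clearly $m\leq\n{x}$. Take any points $z_n$ in the non-empty sets $C_n\cap(m+\frac1n)B_X$. They are bounded and $\n{z_n-x}_\infty\to0$, so $z_n\to x$ weakly. Thus $\n{x}\leq\liminf\n{z_n}\leq\limsup\n{z_n}\leq m$, and $z_n\to x$ in norm by local uniform rotundity. This proves the first statement. Under \eqref{cauchy}, any sequence $(z_n)$ chosen in this way is Cauchy, and its limit belongs to every $C_n$.
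\end{proof}

\begin{defn}
The game $\mathcal G$ is played as follows. Player I names an integer $R\geq2$, and we set $a_0=1$. In round $n\geq1$, Player II chooses $u_n\in Z$, and then Player I chooses a rational number $a_n$ with $a_{n-1}\leq a_n<R$. Player II wins if
\begin{enumerate}
\item[(W1)] $m_n\leq a_{n-1}$ for all $n\in\N$, and
\item[(W2)] there exists $x\in\bigcap_nC_n$ with $\n{x}=\sup_na_n$.
\end{enumerate}
Otherwise Player I wins.
\end{defn}

\begin{lem}\label{wins}
Player I has a winning strategy in $\mathcal G$.
\end{lem}

\begin{proof}
Give the sets of moves the discrete topology, and the set of plays the product topology. Each of $C_n$, $m_n$ and $a_n$ depends on finitely many moves. So (W1) is a closed condition, and $m$ and $\sup_na_n$ are Borel functions of the play. By Lemma \ref{cells}, (W2) holds if and only if $m=\sup_na_n$ and \eqref{cauchy} holds. Hence the set of plays won by Player II is Borel. By Martin's theorem, which is valid for arbitrary sets of moves (see \cite{m:75} and \cite[Theorem 20.5]{k:95}), one of the players has a winning strategy. Suppose, for a contradiction, that Player II has a winning strategy $\tau$.

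Player I has countably many options at each turn, so only countably many sets $C_n$ occur in plays that follow $\tau$. They are non-empty by (W1). From each of them choose a sequence whose norms tend to the corresponding $m_n$, and let $Y$ be the closed span of all the chosen points. Then $Y$ is separable, and in every play that follows $\tau$ we have
\begin{equation}\label{inf-Y}
m_n=\inf\set{\n{z}}{z\in C_n\cap Y}.
\end{equation}
By Lemma \ref{cells}, the point $x$ in (W2) then belongs to $Y$.

Take a continuous LFC bump on $Y$. After translating it, composing it with a suitable continuous real function and dilating, we obtain a continuous LFC function $\psi:Y\to[0,1]$ and an integer $R\geq4$, such that $\psi=0$ on $2B_Y$ and $\psi(z)=1$ whenever $\n{z}\geq R-1$.

Every point of $Y$ is the centre of an open ball on which $\psi$ is uniformly $\ndot_\infty$-continuous. Indeed, on some open ball $U'$ about the point we have $\psi=g\circ F$, where $F$ is a bounded linear map of $Y$ onto a finite-dimensional space. Since $F$ is open, $g$ is continuous on $F(U')$. If $U$ is the concentric ball of half the radius, then the closure of $F(U)$ is a compact subset of $F(U')$. So $g$ is uniformly continuous on $F(U)$, while $F$ is uniformly $\ndot_\infty$-continuous on $U$.

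Cover $Y$ by a sequence $(U_j)$ of such balls, and set
\[
\omega_j(n)=\sup\set{|\psi(z)-\psi(z')|}{z,z'\in U_j,\ \n{z-z'}_\infty\leq2^{-n}}.
\]
For each $j$ we have $\omega_j(n)\to0$. By diagonalisation, there is a non-increasing null sequence $(\delta_n)$ in $(0,\frac12]$ such that, for each $j$, $\omega_j(n)\leq\delta_n$ for all sufficiently large $n$.

Now Player I plays against $\tau$ as follows. He names $R$. In round $n$ he computes
\[
\alpha_n=\min\big\{R,\ \inf\set{\n{z}}{z\in C_n\cap Y,\ \psi(z)\geq1-\delta_n}\big\},
\]
and chooses a rational $a_n$ with $\max\{a_{n-1},\alpha_n-\frac1n\}\leq a_n<\alpha_n$. This is possible because $2\leq\alpha_1\leq\alpha_2\leq\dots$. As Player II wins, there is $x\in Y\cap\bigcap_nC_n$ with $\n{x}=\sup_n\alpha_n$. By Lemma \ref{cells}, every neighbourhood of $x$ in $Y$ contains one of the sets
\[
D_l=C_l\cap(\n{x}+\tfrac1l)B_Y,\qquad l\in\N.
\]

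Suppose first that $\psi(x)<1$. Then $\n{x}<R-1$, and there exist $l$ and $\delta>0$ such that $\psi<1-\delta$ on $D_l$. If $n\geq l$ and $\delta_n\leq\delta$, then $\alpha_n\geq\n{x}+\frac1l$, which is impossible.

Suppose instead that $\psi(x)=1$. Take $j$ and $l$ with $x\in D_l\subseteq U_j$, and then $n\geq l$ with $\omega_j(n)\leq\delta_n$. Each $z\in C_n\cap D_l$ satisfies $\n{z-x}_\infty\leq2^{-n}$, and hence $\psi(z)\geq1-\delta_n$. Since $m_n\leq\n{x}$, it follows from \eqref{inf-Y} that the infimum of the norm on $C_n\cap D_l$ is $m_n$. Therefore $a_n<\alpha_n\leq m_n\leq m_{n+1}$, contrary to (W1). Both cases are impossible, so Player II has no winning strategy.
\end{proof}

We finish by converting a winning strategy into a bump. Informally, its value at $x$ is the probability that (W1) holds, when Player II moves at random according to the weights $h_{n,u}(x)$.

\begin{proof}[Proof of Theorem \ref{main-bumps}]
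Fix a winning strategy for Player I, with opening move $R$. Given $p=(u_1,\dots,u_n)\in Z^n$, let $C(p)$, $m(p)$ and $a(p)$ be the values of $C_n$, $m_n$ and $a_n$ that arise when Player II plays $p$ against this strategy, and let $a(\varnothing)=1$. Write $p|i=(u_1,\dots,u_i)$ and $h_p=\prod_{i=1}^nh_{i,u_i}$, so that $h_p$ vanishes off $C(p)$. Call $p\in Z^n$ \emph{terminal} if $n$ is the least $i\geq1$ such that $m(p|i)>a(p|(i-1))$. We shall show that
\[
b=1-\sum_{p\text{ terminal}}h_p
\]
is a $C^\infty$ smooth LFC bump.

Fix $x\in X$. Consider the sequences $p$ such that $x\in C(p)$, $a(p)\leq\n{x}$, and no initial segment of $p$ (including $p$) is terminal. They form a tree, which is finitely branching by local finiteness. An infinite branch would give a play that follows the strategy, satisfies (W1), and has $x\in\bigcap_nC_n$. By Lemma \ref{cells}, we would have
\[
\sup_na_n\leq\n{x}=m\leq\sup_na_n,
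\]
and Player II would win. So there is no infinite branch. By K\"onig's Lemma, there is $\nu\in\N$ such that
\begin{equation}\label{konig}
\text{if $p\in Z^\nu$ and $x\in C(p)$, then $p$ has a terminal initial segment or $a(p)>\n{x}$.}
\end{equation}

The closed sets $C(p)$, $p\in Z^\nu$, form a locally finite family. Hence $x$ has a neighbourhood $V$ that meets only those of them that contain $x$. There are finitely many such $p$, so we may also arrange that $\n{z}<a(p)$ for all $z\in V$, whenever $p$ is one of them and $a(p)>\n{x}$. Suppose that $q$ is terminal, has length $n>\nu$, and that $z\in V\cap C(q)$. The sequence $q|\nu$ has no terminal initial segment, so \eqref{konig} gives
\[
m(q)\leq\n{z}<a(q|\nu)\leq a(q|(n-1)),
\]
which contradicts the fact that $q$ is terminal. Thus only sequences of length at most $\nu$ contribute to $b$ on $V$. The sum defining $b$ is therefore locally finite, and $b$ is $C^\infty$ smooth and LFC.

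If $\n{x}\leq1$ and $x\in C(p)$, then $m(p)\leq1$, so $p$ is not terminal. Hence $b=1$ on $B_X$. If $\n{x}\geq R$, then the second alternative in \eqref{konig} never occurs, and each $p\in Z^\nu$ with $h_p(x)\neq0$ has exactly one terminal initial segment. Grouping these $p$ by that segment, and using $\sum_uh_{i,u}=1$, we obtain
\[
\sum_{q\text{ terminal}}h_q(x)=\sum_{p\in Z^\nu}h_p(x)=1.
\]
So $b(x)=0$, and $b$ is a bump.
\end{proof}

Since weakly Lindel\"of determined Asplund spaces are WCG \cite[Theorem 8.3.3]{fa:97}, Theorem \ref{main-bumps} and Corollary \ref{cor-approx} hold for all weakly Lindel\"of determined spaces. The proof of Lemma \ref{wins} relies on the local weak uniform continuity of LFC functions. We leave open whether the existence of a $C^k$ smooth bump that need not be LFC, $k\geq2$, is separably determined in WCG spaces.

\end{document}
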